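# A Stein-type identity of complex order for the Pearson and Ord families, with applications to exact variance formulae and sharp variance bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heavy-tailed member of the Pearson (Ord) family has only finitely many orthogonal polynomials, so the lower variance bounds of Afendras, Papadatos and Papathanasiou [*Bernoulli* **17** (2011) 507–529] do not reach the variance. We extend their Stein-type identity to derivatives (differences) of complex order and deduce an exact variance/covariance formula that requires no moment assumption. We also find the necessary and sufficient moment condition for the identity of integer order, and the best constants in the complementary upper bounds. In particular, we solve a problem of Afendras and Papadatos [*Bernoulli* **20** (2014) 245–264], for every order and in the whole parameter range.

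## 1. Introduction

Let $X$ be an r.v. with density $f$ and mean $\mu$ such that

$$\int_{-\infty}^x(\mu-t)f(t)\,dt=q(x)f(x),\qquad q(x)=\delta x^2+\beta x+\gamma, \tag{1.1}$$

and let $P_k=(-1)^k(q^kf)^{(k)}/f$. Afendras, Papadatos and Papathanasiou [5] proved that

$$\mathbb E[P_k(X)g(X)]=\mathbb E[q^k(X)g^{(k)}(X)] \tag{1.2}$$

whenever $X$ has $2k$ finite moments and the right-hand side converges absolutely. Under $2n$ finite moments, they deduced the bound

$$\operatorname{Var}g(X)\ge B_n(g):=\sum_{k=1}^n\frac{\mathbb E^2[q^k(X)g^{(k)}(X)]}{k!\,\mathbb E[q^k(X)]\prod_{j=k-1}^{2k-2}(1-j\delta)}, \tag{1.3}$$

together with its analog for the discrete (Ord) family. When all moments are finite, they showed that $B_n(g)\to\operatorname{Var}g(X)$. From now on we usually omit the argument $X$.

For $\delta\le0$, Afendras and Papadatos [3] complemented (1.3) by

$$\operatorname{Var}g\le B_n(g)+\frac{\mathbb E[q^n(g^{(n)})^2]-\mathbb E^2[q^ng^{(n)}]/\mathbb E[q^n]}{(n+1)!\prod_{j=n}^{2n-1}(1-j\delta)}. \tag{1.4}$$

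Further refinements are in [1, 2]. These results rely on completeness of the polynomials, which fails for the Student, Fisher–Snedecor, Pareto, reciprocal gamma and generalized Waring laws. Remark 3.2 of [3] observes that (1.4) makes sense for $0<\delta<1/(2n-1)$ and asks for a proof at least when $\delta<1/(2n+1)$. Even the case $n=1$ was left open there. The alternating expansions of [12, 14] are of a different kind, since they do not involve the coefficients (1.2).

In the present paper we determine exactly what (1.3) leaves out. For $\delta>0$ put $a=(1+1/\delta)/2$ and $C_\pm=\lim_{x\to\pm\infty}|x|^{2a+1}f(x)$. We show that (1.2) remains true for the left and right fractional derivatives $D^\nu_\pm$ of complex order $\nu$ (Theorem 3.1). The orders $\nu=a+it$ then supply the missing part of the variance. If $n$ is the largest integer below $a$, then

$$\operatorname{Var}g=B_n(g)+\frac1{2\pi}\int_0^\infty\left|\frac{\Gamma(-\nu)}{\mathbb E[q^\nu]}\right|^2\Bigl(C_+\bigl|\mathbb E[q^\nu D_-^\nu g]\bigr|^2+C_-\bigl|\mathbb E[q^\nu D_+^\nu g]\bigr|^2\Bigr)dt, \tag{1.5}$$

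where $\mathbb E[q^\nu]$ is an explicit ratio of gamma functions, defined by analytic continuation. Formula (1.5) extends to every $g$ of finite variance, to the Ord family, and to laws without a mean, such as the Cauchy (Theorem 4.1). Together with [5], this gives a Parseval identity for every member of the two families.

We also show that (1.2) holds in full generality if and only if $X$ has $2k-1$ finite moments (Theorem 2.1). In Section 5 we characterize all linear inequalities between the quantities appearing in (1.4). In particular, (1.4) holds for all $\delta<1/(2n-1)$. Its constant is optimal exactly when $\delta\le1/(2n+1)$, and we find the optimal constant in the remaining range.

Several ingredients are known. The spectral decompositions of heavy-tailed Pearson diffusions were computed in terms of special functions in [7, 17]. On the non-negative integers, the corresponding measure is that of the continuous dual Hahn polynomials [16]; for related operators on $\mathbb Z$, see [13]. Fractional Rodrigues formulae are forms of Euler's integral representations; see [15] and, for the normal law, [8]. Section 5 uses the classical commutation method [11]; cf. [9]. Our contribution is the Stein-type form of the decomposition, which is the same for all these laws, and the resulting sharp bounds. The proofs do not depend on the cited spectral computations.

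## 2. Heavy-tailed laws and the identity of integer order

Fix $a>0$. We consider three continuous types, with support $J$ and monic quadratic $Q$.

| Type | $J$ | $Q(x)$ | $f(x)$ proportional to |
|---|---|---|---|
| C1 | $\mathbb R$ | $1+x^2$ | $(1+x^2)^{-a-1/2}e^{b\arctan x}$, $b\in\mathbb R$ |
| C2 | $(0,\infty)$ | $x^2$ | $x^{-2a-1}e^{-b/x}$, $b>0$ |
| C3 | $(0,\infty)$ | $x(1+x)$ | $x^{b-1}(1+x)^{-2a-b}$, $b>0$ |

Each satisfies $(Qf)'=\tau f$, where $\tau(x)=b-(2a-1)x$.

In the discrete case, $f$ is the probability function and $Q(x)f(x)=R(x+1)f(x+1)$. Here

$$Q(x)=(x+u_1)(x+u_2),\qquad R(x)=(x+v_1)(x+v_2),\qquad v_1+v_2-u_1-u_2=2a-1,$$

are real quadratics with $Q(x)>0$ and $R(x+1)>0$ for $x\in J$. Write $[x]_n$ and $(x)_n$ for the ascending and descending factorials. There are two types.

| Type | $J$ | $f(x)$ proportional to |
|---|---|---|
| D1 (with $v_2=0$) | $\{0,1,\dots\}$ | $[u_1]_x[u_2]_x/(x!\,[1+v_1]_x)$ |
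| D2 | $\mathbb Z$ | $1/\prod_{i=1}^2\{\Gamma(1-x-u_i)\Gamma(1+x+v_i)\}$ |

Suppose that a law satisfies (1.1), or its analog $\sum_{j\le x}(\mu-j)f(j)=q(x)f(x)$, and has an infinite moment. Up to an affine change of variable, it is then one of these five types, with $a>1/2$, $\delta=1/(2a-1)$ and $q=\delta Q$; see [4] and [2], Section 3. We allow all $a>0$. *Throughout the rest of the paper, $X$ is of one of the five types.*

We always have $0<C_+<\infty$. For the two-sided types C1 and D2 we have $0<C_-<\infty$, while $C_-=0$ for the one-sided types. For $r\ge0$, $\mathbb E|X|^r<\infty$ if and only if $r<2a$.

The two cases will be treated together, with the following conventions.

* In the continuous case, $\partial=d/dx$, $\partial^*=-d/dx$ and $Q^{[k]}=Q^k$. Writing $\partial^kg$ presupposes that $g^{(k-1)}$ is locally absolutely continuous.
* In the discrete case, integrals are sums, $\partial=\Delta$ and $\partial^*=-\nabla$, where $\Delta$ and $\nabla$ are the forward and backward differences. Also, $Q^{[k]}(x)=Q(x)\cdots Q(x+k-1)$.
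* A *test function* is a smooth compactly supported function on $\mathbb R$, or a finitely supported function on $\mathbb Z$.

Put $w_k=Q^{[k]}f$ and $\lambda_\nu=\nu(2a-\nu)=a^2-(a-\nu)^2$. Define, in the two cases respectively,

$$A_kh=-Qh'-(\tau+kQ')h,\qquad A_kh(x)=R(x)h(x-1)-Q(x+k)h(x),$$

and set $L_k=A_k\partial$ and $L=L_0$. From now on we use the normalization $P_k=(\partial^*)^kw_k/f$, which differs from that of (1.2) by the factor $\delta^k$.

**Lemma 2.1.** *We have*

$$\partial^*(w_{k+1}h)=w_kA_kh,\qquad \partial A_k=L_{k+1}+\lambda_{k+1}-\lambda_k. \tag{2.1}$$

*For $j\le k$, the function $(\partial^*)^jw_k$ is $w_{k-j}$ times a polynomial of degree at most $j$. The coefficient of $x^k$ in $P_k$ is $(2a-k)_k$.*

*Proof.* The first relation follows from $w_{k+1}'=(\tau+kQ')w_k$ in the continuous case. In the discrete case it follows from $w_{k+1}(x)=Q(x+k)w_k(x)$ and $w_{k+1}(x-1)=R(x)w_k(x)$.

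Next, $\partial A_k-L_{k+1}$ is multiplication by $-(\tau+kQ')'$ or by $\Delta R(x)-\Delta Q(x+k)$. Both equal $2a-1-2k=\lambda_{k+1}-\lambda_k$.

Finally, $(\partial^*)^jw_k=w_{k-j}A_{k-j}\cdots A_{k-1}1$, and $A_ix^d=(2a-1-2i-d)x^{d+1}$ plus terms of lower degree. ∎

**Theorem 2.1.** *For $k\ge1$, the following are equivalent:*

(a) *$\mathbb E|X|^{2k-1}<\infty$;*

(b) *every $g$ with $\mathbb E[Q^{[k]}|\partial^kg|]<\infty$ satisfies $\mathbb E|P_kg|<\infty$ and $\mathbb E[P_kg]=\mathbb E[Q^{[k]}\partial^kg]$.*

*Proof.* Put $y_j=(\partial^*)^jw_k$. Assume (a) and let $j<k$. By Lemma 2.1, $y_j=O(|x|^{2k-1-2a-j})$ at infinity, and $y_j$ vanishes at both ends of $J$. (For D1, the left end is understood as $x=-1$.) Moreover, $y_{j+1}$ has constant sign near each end. Hence it is integrable and

$$y_j(s)=\int_{x>s}y_{j+1}(x)\,dx=-\int_{x\le s}y_{j+1}(x)\,dx .$$

Suppose that $\int|y_j\,\partial h|<\infty$, and fix $x_0\in J$. Then

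$$\int y_j\,\partial h=\int_{s\ge x_0}\partial h(s)\int_{x>s}y_{j+1}-\int_{s<x_0}\partial h(s)\int_{x\le s}y_{j+1}=\int y_{j+1}\,\bigl(h-h(x_0)\bigr).$$

Fubini's theorem applies because, for $s$ near the relevant end, the inner integral of $|y_{j+1}|$ equals $|y_j(s)|$. Since $\int y_{j+1}=0$, we conclude that $y_{j+1}h$ is integrable, with integral $\int y_j\,\partial h$. Taking $h=\partial^{k-j-1}g$ for $j=0,\dots,k-1$ gives (b).

Now assume (b). Let $K(s)=0$ for $s\le0$. For $s>0$ let $K(s)=s^{k-1}/(k-1)!$ or $K(s)=\binom{s-1}{k-1}$, according to the case. If $\phi$ is a test function supported in $J$, then $g=K*\phi$ satisfies $\partial^kg=\phi$. Choosing $\int\phi\ne0$, we see from (b) that $x^{k-1}y_k(x)$ is integrable at $+\infty$. Applying (b) and Fubini's theorem for arbitrary $\phi$, we obtain the Rodrigues inversion formula of [5],

$$w_k(s)=\int K(x-s)y_k(x)\,dx .$$

Its right-hand side tends to $0$ as $s\to\infty$. Since $w_k(s)\sim C_+s^{2k-1-2a}$, it follows that $2k-1<2a$. ∎

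For $0\le k<a$ and $g\in L^2(f)$, put $c_k=\mathbb E[P_kg]/\mathbb E^{1/2}[P_k^2]$. Theorem 2.1, applied to $g$ and to $P_k$, gives

$$c_k^2=\frac{\mathbb E^2[Q^{[k]}\partial^kg]}{k!\,(2a-k)_k\,\mathbb E[Q^{[k]}]} \tag{2.2}$$

whenever the expectation in the numerator converges absolutely. This is the $k$th term of (1.3).

## 3. The Stein-type identity of complex order

In the continuous case, let $\kappa_\nu(s)=s_+^{-\nu-1}/\Gamma(-\nu)$, continued analytically to all $\nu\in\mathbb C$ as a distribution. In the discrete case, let $\kappa_\nu(s)=[-\nu]_s/s!$ for $s\ge0$, and $\kappa_\nu(s)=0$ otherwise. Define

$$D_\pm^\nu g(x)=\int\kappa_\nu(s)\,g(x\mp s)\,ds .$$

In both cases $\kappa_\nu*\kappa_{\nu'}=\kappa_{\nu+\nu'}$, and $s^{\nu+1}\kappa_\nu(s)\to1/\Gamma(-\nu)$ as $s\to\infty$. Also, $D_-^k=(-\partial)^k$ and $D_+^k=(-\partial^*)^k$.

Write $\sigma=\operatorname{Re}\nu$ and $\langle x\rangle=1+|x|$. For $g\in C^m(\mathbb R)$, or for $g$ on $\mathbb Z$, put

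$$\|g\|_{\theta,m}=\max_{0\le j\le m}\ \sup_x\ \langle x\rangle^{j-\theta}|\partial^jg(x)| .$$

**Lemma 3.1.** *If $-1<\theta<\sigma<m$, then $|D^\nu_\pm g(x)|\le K\|g\|_{\theta,m}\langle x\rangle^{\theta-\sigma}$, with $K$ independent of $g$ and $x$.*

*Proof.* Let $\chi$ be smooth, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Take $\|g\|_{\theta,m}=1$ and split

$$g=g_1+g_2,\qquad g_1(y)=g(y)\,\chi\bigl((y-x)/\langle x\rangle\bigr). \tag{3.1}$$

We have $D_\pm^\nu g_1=D_\pm^{\nu-m}D_\pm^mg_1$ and $D_\pm^mg_1=O(\langle x\rangle^{\theta-m})$. The integral of $|\kappa_{\nu-m}|$ over $[0,\langle x\rangle+m]$ is $O(\langle x\rangle^{m-\sigma})$. This gives the bound for $g_1$. The contribution of $g_2$ is at most a constant times

$$\int_{s\ge\langle x\rangle/4}s^{-\sigma-1}\langle x\mp s\rangle^\theta\,ds=O(\langle x\rangle^{\theta-\sigma}).\qquad∎$$

In the continuous case, put $Q_\nu^\pm=Q^\nu$. In the discrete case, put

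$$Q_\nu^+(x)=\prod_{i=1}^2\frac{\Gamma(1+x+v_i)}{\Gamma(1+x+v_i-\nu)},\qquad 
Q_\nu^-(x)=\begin{cases}\prod_{i}[u_i+\nu]_x/[u_i]_x&\text{for D1},\\[2pt] \prod_{i}\Gamma(1-x-u_i)/\Gamma(1-x-u_i-\nu)&\text{for D2}.\end{cases}$$

These functions are entire in $\nu$. Let $w_\nu^\pm=Q_\nu^\pm f$ on $J$, and $w_\nu^\pm=0$ elsewhere. At each infinite end of $J$ there is an asymptotic expansion

$$w_\nu^\pm(x)\sim|x|^{2\nu-2a-1}(d_0+d_1/x+\cdots). \tag{3.2}$$

It is locally uniform in $\nu$, and $\partial$ may be applied term by term. In the discrete case, (3.2) follows from the reflection formula and the expansion of a ratio of gamma functions. For $w_\nu^+$ at $+\infty$, we have $d_0=C_+$.

For $0<\sigma<2a+1$, define the *Rodrigues functions*

$$P_\nu^\pm=\frac1f\,D_\mp^\nu w_\nu^\pm\qquad\text{on }J .$$

Separating a fixed neighborhood of $x$ as in (3.1), and using (3.2), we see that they are well defined, holomorphic in $\nu$ and, in the continuous case, jointly smooth in $(x,\nu)$. For integer $\nu=k$ we have $P_k^+=P_k$, and $P_k^-$ is a non-zero multiple of $P_k$.

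**Theorem 3.1.** *Let $0<\sigma<2a+1$. Suppose that $\|g\|_{\theta,m}<\infty$, where $m>\sigma$ and $-1<\theta<\min\{\sigma,2a-\sigma\}$. Then*

$$\mathbb E[P_\nu^\pm(X)g(X)]=\mathbb E[Q_\nu^\pm(X)D_\pm^\nu g(X)], \tag{3.3}$$

*and both expectations converge absolutely. For the upper sign and a one-sided type, we assume that $g$ is supported in $J$.*

*Proof.* We first examine the endpoint $0$ for C2 and C3. For C3, $w_\nu^-$ is $x_+^{\nu+b-1}$ times a power series near $0$. As distributions on $\mathbb R$,

$$D_+^\nu x_+^{\nu+b+j-1}=\frac{\Gamma(\nu+b+j)}{\Gamma(b+j)}\,x_+^{b+j-1}.$$

Hence $P_\nu^-$ is analytic at $0$.

For C2, $w_\nu^-$ is smooth on $\mathbb R$ and $D_+^\nu w_\nu^-$ is entire in $\nu$. When $\sigma<0$, the substitution $y=x/(1+s)$ in $\int_0^x\kappa_\nu(x-y)w^-_\nu(y)\,dy$ gives

$$P_\nu^-(x)=\frac{x^\nu}{\Gamma(-\nu)}\int_0^\infty s^{-\nu-1}(1+s)^{2a-\nu}e^{-bs/x}ds=x^\nu\,U(-\nu,2a+1-2\nu,b/x),$$

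where $U$ is Tricomi's function. By analytic continuation, the last expression is valid for all $\nu$. It tends to $b^\nu$ as $x\to0$, because $U(\alpha,\alpha',z)\sim z^{-\alpha}$ as $z\to+\infty$.

Thus, for both types, $P_\nu^-$ is bounded near $0$, and the distribution $D_+^\nu w_\nu^-$ on $\mathbb R$ is the locally integrable function $fP_\nu^-$.

For a test function $g$, (3.3) is now the adjointness of convolution with $\kappa_\nu(s)$ and with $\kappa_\nu(-s)$.

For general $g$, choose $\theta<\theta_1<\min\{\sigma,2a-\sigma\}$. By (3.2) and the proof of Lemma 3.1,

$$fP_\nu^\pm=O(|x|^{\theta'-\sigma})\quad\text{at infinity, for every }\theta'>\max\{-1,\,2\sigma-2a-1\}.$$

Hence $\int\langle x\rangle^{\theta_1}|fP_\nu^\pm|$ converges at infinity. By (3.2), we also have $\int\langle x\rangle^{\theta_1-\sigma}|w_\nu^\pm|<\infty$. In view of Lemma 3.1, both sides of (3.3) converge absolutely and are continuous for $\|\cdot\|_{\theta_1,m}$. Finally, $g\chi(\cdot/N)\to g$ in this norm, and a compactly supported $C^m$ function is approximated by its mollifications. ∎

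To identify the Rodrigues functions, we need the function $M(\nu)=\mathbb E[Q_\nu^-]$. For $0\le\sigma<a$,

$$M(\nu)=\frac{\Gamma(2a-2\nu)\,H(\nu)}{\Gamma(2a)\,H(0)}, \tag{3.4}$$

where $H$ is as follows.

| Type | $H(\nu)$ |
|---|---|
| C1 | $4^\nu/\{\Gamma(a-\nu+\frac{1+ib}2)\,\Gamma(a-\nu+\frac{1-ib}2)\}$ |
| C2 | $b^{2\nu}$ |
| C3 | $\Gamma(b+\nu)/\Gamma(2a+b-\nu)$ |
| D1 | $1/\prod_i\Gamma(1+v_1-u_i-\nu)$ |
| D2 | $1/\prod_{i,j}\Gamma(1+v_j-u_i-\nu)$ |

These evaluations are, in order, Cauchy's beta integral, the gamma integral, Euler's beta integral, Gauss's sum and Dougall's bilateral sum; see [6]. The last of these reads

$$\sum_{x\in\mathbb Z}\ \prod_{i=1}^2\frac1{\Gamma(r_i-x)\Gamma(s_i+x)}=\frac{\Gamma(r_1+r_2+s_1+s_2-3)}{\prod_{i,j}\Gamma(r_i+s_j-1)},\qquad \operatorname{Re}(r_1+r_2+s_1+s_2)>3 .$$

We use (3.4) to continue $M$ meromorphically. We also write

$$\ell(\nu)=\frac{\Gamma(2a+1-\nu)}{\Gamma(2a+1-2\nu)},\qquad [y,z]=Qf\,(z\,\partial y-y\,\partial z).$$

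The Wronskian $[y,z]$ of two solutions of $Ly=\lambda y$ is constant on $J$. For D1, this requires the equation only at $x\ge1$.

**Lemma 3.2.** *Let $0<\sigma\le a$.*

(a) *$LP_\nu^\pm=\lambda_\nu P_\nu^\pm$ on $J$, except possibly for $P^+_\nu$ at $x=0$ in type D1. For C2 and C3, $P_\nu^-$ is bounded and $Qf\,\partial P_\nu^-\to0$ at $0$.*

(b) *As $x\to\infty$, $P_\nu^+\sim\ell(\nu)x^\nu$ and $\partial P_\nu^+\sim\nu\ell(\nu)x^{\nu-1}$. For the two-sided types, the same holds for $x\mapsto P_\nu^-(-x)$.*

(c) *The Wronskian $W(\nu)=[P_\nu^-,P_\nu^+]$ is*

$$W(\nu)=\frac{2(a-\nu)\ell(\nu)M(\nu)}{\Gamma(-\nu)}=\frac{\Gamma(2a+1-\nu)H(\nu)}{\Gamma(2a)\Gamma(-\nu)H(0)}. \tag{3.5}$$

*Proof.* (a) Let $g$ be a test function supported in $J$. For D1 and the upper sign, suppose also that $g(0)=0$. Put $G=D^\nu_\pm g$. We claim that

$$D_\pm^\nu Lg=(L_\nu^\pm+\lambda_\nu)G, \tag{3.6}$$

where $L_\nu^\pm=-Q\partial^2-(\tau+\nu Q')\partial$ in the continuous case and, in the discrete case,

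$$L_\nu^-=-Q(x+\nu)\Delta+R(x)\nabla,\qquad L_\nu^+=-Q(x)\Delta+R(x-\nu)\nabla .$$

In the continuous case, the relation $s\kappa_\nu=-\nu\kappa_{\nu-1}$ gives

$$D_\pm^\nu(xg')=xG'+\nu G,\qquad D_\pm^\nu(x^2g'')=x^2G''+2\nu xG'+\nu(\nu-1)G,$$

and (3.6) follows. In the discrete case, both sides of (3.6) are polynomials in $\nu$ for fixed $x$. They agree at $\nu=0,1,\dots$, because (2.1) gives $\Delta^kL=(L_k+\lambda_k)\Delta^k$.

Next, $w_\nu^\pm L_\nu^\pm G=\partial^*(\widetilde Qw_\nu^\pm\partial G)$ on $J$. Here $\widetilde Q(x)=Q(x+\nu)$ for the lower sign in the discrete case, and $\widetilde Q=Q$ otherwise. The function $\widetilde Qw_\nu^\pm\partial G$ vanishes at a finite end of $J$. At an infinite end it is $O(|x|^{\sigma-2a-1})$, since $\partial G=O(|x|^{-\sigma-2})$. Hence $\int w_\nu^\pm L_\nu^\pm G=0$.

By (3.3) and (3.6), $\mathbb E[P_\nu^\pm(Lg-\lambda_\nu g)]=0$. The equation follows because $L$ is formally symmetric in $L^2(f)$.

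For C2 and C3, boundedness at $0$ was shown in the proof of Theorem 3.1. The equation then shows that $Qf\,\partial P_\nu^-$ has a finite limit at $0$. The limit is zero, because $1/(Qf)$ is not integrable there and $P^-_\nu$ is bounded.

(b) Let $e_z(x)=x^{-z}$ in the continuous case and $e_z(x)=\Gamma(x)/\Gamma(x+z)$ in the discrete case. The beta integral and Gauss's sum, respectively, give

$$D_-^\nu e_z=\frac{\Gamma(z+\nu)}{\Gamma(z)}\,e_{z+\nu},\qquad \operatorname{Re}z>0,\quad x>0 .$$

Take $z=2a+1-2\nu$. By (3.2), $w_\nu^+=C_+e_z+r$, where $\partial^jr=O(x^{-\operatorname{Re}z-1-j})$ for every $j$. The operator $D_-^\nu$ uses only values to the right of $x$ and commutes with $\partial$. The splitting (3.1) therefore gives $\partial^jD_-^\nu r=O(x^{-\operatorname{Re}z-\sigma-1-j})$. Dividing by $f$ proves the assertion for $P^+_\nu$.

The reflection $X\mapsto-X$ interchanges the two signs. It replaces $b$ by $-b$ for C1, and $(u_i,v_i)$ by $(-v_i,-u_i)$ for D2. This proves the assertion for $P_\nu^-$.

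(c) By analyticity, it suffices to consider non-integer real $\nu\in(0,a)$. Apply (3.1) to $w_\nu^-$ and let $x\to\infty$. The near part contributes $O(x^{\nu-2a-1})=o(x^{-\nu-1})$ to $D_+^\nu w_\nu^-(x)$. Dominated convergence in the far part then gives $x^{\nu+1}D_+^\nu w_\nu^-(x)\to M(\nu)/\Gamma(-\nu)$. Thus

$$x^{2\nu-2a}\,\frac{P_\nu^-(x)}{P_\nu^+(x)}\to\frac{M(\nu)}{C_+\ell(\nu)\Gamma(-\nu)}.$$

On the other hand, (b) and the quotient rule give

$$\partial\Bigl(\frac{P_\nu^-}{P_\nu^+}\Bigr)=\frac{W(\nu)+o(1)}{C_+\ell(\nu)^2}\,x^{2a-2\nu-1}. \tag{3.7}$$

Integrating (3.7) and comparing the two limits proves (3.5). ∎

Call a discrete law *exceptional* if the $u_i$ and $v_i$ are real and can be labeled so that

$$\nu_*:=1+v_1-u_2<a .$$

For D1 we retain the labeling $v_2=0$.

**Lemma 3.3.** *In the region $0<\sigma\le a$, $\nu\neq a$, the zeros of $W$ are the integers $1\le k<a$ and, in the exceptional case, $\nu_*$. In that case $\nu_*>0$ and $\lambda_{\nu_*}>\lambda_k$ for every integer $k$. Moreover,*

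$$P_*(x)=\Gamma(x+1+v_1)/\Gamma(x+u_2)$$

*belongs to $L^2(f)$ and satisfies $LP_*=\lambda_{\nu_*}P_*$.*

*Proof.* By (3.5), we only need the zeros of $H$. The continuous types have none with $\sigma\le a$. In the discrete case the zeros are

$$n+1+v_j-u_i=n+a+\tfrac12\bigl[1+(v_j-v_{j'})-(u_i-u_{i'})\bigr],\qquad n=0,1,\dots, \tag{3.8}$$

where a prime denotes the other index, and $j=1$ for D1. Suppose that (3.8) has real part at most $a$.

For D2, $Q$ and $R$ are positive on $\mathbb Z$. Hence each pair of roots is either non-real and conjugate, or lies strictly between two consecutive integers.

For D1 we have $v_1>-1$, and (3.8) equals $n+2a+u_{i'}$, so that $\operatorname{Re}u_{i'}<0$. Positivity of $Q$ on $J$ then gives the same alternative for $u_1,u_2$.

In both cases $\operatorname{Re}(v_j-v_{j'})>-1$ and $\operatorname{Re}(u_i-u_{i'})<1$. It follows that $n=0$, all roots are real, $v_j<v_{j'}$ and $u_i>u_{i'}$. So there is at most one such zero, and after labeling it is $1+v_1-u_2$.

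In the exceptional case there are thus integers $r,s$ with $u_1,u_2\in(r,r+1)$ and $v_1,v_2\in(s,s+1]$. Consequently,

$$s-r<\nu_*<a<2a-\nu_*=v_2-u_1<s-r+1 .$$

Hence $\nu_*>0$ and $|a-\nu_*|<|a-k|$ for every integer $k$.

Finally, $P_*=O(|x|^{\nu_*})$ at infinity, $\Delta P_*=\nu_*P_*/(x+u_2)$ and $\nabla P_*=\nu_*P_*/(x+v_1)$. Therefore $P_*\in L^2(f)$ and $LP_*=\nu_*(v_2-u_1)P_*$. ∎

## 4. A variance/covariance representation without moment conditions

Let $\mathcal C$ be the space of restrictions of test functions to $J$. Let $T_k:L^2(w_k)\to L^2(w_{k+1})$ be the operator $\partial$ on its maximal domain. The following lemma is proved in the Appendix.

**Lemma 4.1.** *For every $k\ge0$, $L_k$ is essentially self-adjoint on $\mathcal C$ in $L^2(w_k)$. The closures satisfy*

$$T_k^*T_k=L_k,\qquad T_kT_k^*=L_{k+1}+\lambda_{k+1}-\lambda_k .$$

For real $g\in L^2(f)$, let $\Omega_g$ be the spectral measure of $g$ for $L$. Put $c_*=\mathbb E[P_*g]/\mathbb E^{1/2}[P_*^2]$ in the exceptional case. In all other cases, terms containing $c_*$ or $\nu_*$ are omitted. For bounded $g$ with compact support in $J$, and $t>0$, define

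$$\widehat g_\pm(t)=\mathbb E[P^\pm_{a+it}\,g],\qquad \rho(t)=\frac1{2\pi}\left|\frac{\Gamma(-a-it)}{M(a+it)}\right|^2 .$$

For the one-sided types, where $C_-=0$, all references to $\widehat g_+$ are omitted.

**Theorem 4.1.** *The maps $g\mapsto\widehat g_\pm$ extend continuously from $L^2(f)$ to $L^2(\rho\,dt)$. For every real $g\in L^2(f)$,*

$$\operatorname{Var}g(X)=\sum_{1\le k<a}c_k^2+c_*^2+\int_0^\infty\bigl(C_+|\widehat g_-|^2+C_-|\widehat g_+|^2\bigr)\rho\,dt. \tag{4.1}$$

*More generally, for every Borel function $\psi\ge0$,*

$$\int\psi\,d\Omega_g=\sum_{0\le k<a}\psi(\lambda_k)c_k^2+\psi(\lambda_{\nu_*})c_*^2+\int_0^\infty\psi(a^2+t^2)\bigl(C_+|\widehat g_-|^2+C_-|\widehat g_+|^2\bigr)\rho\,dt. \tag{4.2}$$

*If $\|g\|_{\theta,m}<\infty$ for some $\theta<a<m$, then $c_k^2$ is given by (2.2) and, for almost every $t$,*

$$\widehat g_\pm(t)=\mathbb E\bigl[Q^\pm_{a+it}(X)\,D_\pm^{a+it}g(X)\bigr]. \tag{4.3}$$

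*Proof.* Assume first that $g$ is bounded, with compact support in $J$.

*The resolvent.* Let $0<\sigma<a$ and $\operatorname{Im}\nu>0$. Then $\operatorname{Im}\lambda_\nu>0$ and $W(\nu)\ne0$. Put

$$G_\nu(x,s)=\frac{P_\nu^-(\min\{x,s\})\,P_\nu^+(\max\{x,s\})}{W(\nu)},\qquad h(x)=\int G_\nu(x,s)g(s)f(s)\,ds .$$

By variation of constants, $(L-\lambda_\nu)h=g$ on $J$. For D1, the equation at $x=0$ uses only the equation for $P_\nu^-$ there.

The function $h$ is a multiple of $P_\nu^+$ near the right end of $J$, and of $P_\nu^-$ near the left end. By Lemma 3.2, $h\in L^2(f)$ and $\mathbb E[h\,L\phi]=\mathbb E[\phi\,Lh]$ for all $\phi\in\mathcal C$. By Lemma 4.1, $h$ belongs to the domain of $L$. Hence

$$\int\frac{d\Omega_g(\lambda)}{\lambda-\lambda_\nu}=\iint G_\nu(x,s)g(x)g(s)f(x)f(s)\,dx\,ds. \tag{4.4}$$

As $\lambda_\nu$ approaches a point of $(0,a^2)$ from the upper half-plane, $\nu$ approaches a point of $(0,a)$. As $\lambda_\nu$ approaches $a^2+t^2$, $\nu$ approaches $a+it$. By Lemma 3.3, (4.4) extends continuously to $(0,\infty)\setminus\Lambda$, where $\Lambda$ consists of the $\lambda_k$ with $0\le k<a$, the point $\lambda_{\nu_*}$, and $a^2$.

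By Stieltjes inversion, $\Omega_g$ has a density outside $\Lambda$, equal to $1/\pi$ times the imaginary part of this boundary value. On $(0,a^2)$ the kernel is real, so the density vanishes.

*The continuous part.* Let $\nu=a+it$ with $t>0$, and write $y=P^-_\nu$, $z=P^+_\nu$, $W=[y,z]$. Since $\lambda_\nu$ is real, $\bar y$ and $\bar z$ solve the same equation as $y$ and $z$. Therefore

$$W\bar y=[\bar y,z]\,y+[y,\bar y]\,z,\qquad \overline Wz=[z,\bar z]\,\bar y+[\bar y,z]\,\bar z .$$

For $x\le s$, it follows that

$$2i|W|^2\operatorname{Im}G_\nu(x,s)=\overline Wy(x)z(s)-W\bar y(x)\bar z(s)=[z,\bar z]\,y(x)\bar y(s)-[y,\bar y]\,z(x)\bar z(s).$$

Evaluating the Wronskians at the ends of $J$ by Lemma 3.2, we find

$$[z,\bar z]=2itC_+|\ell(\nu)|^2,\qquad [y,\bar y]=-2itC_-|\ell(\nu)|^2 .$$

For C2 and C3 the second formula follows from Lemma 3.2(a). For D1 it follows from $Q(0)\Delta y(0)=-\lambda_\nu y(0)$. Now (3.5) gives

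$$\frac1\pi\operatorname{Im}G_\nu(x,s)=\frac{\rho(t)}{2t}\bigl(C_+y(x)\bar y(s)+C_-z(x)\bar z(s)\bigr).$$

The right-hand side is Hermitian and is real for $x\le s$. It is therefore symmetric, and the formula holds for all $x,s$. Since $d\lambda=2t\,dt$, we obtain the integral in (4.2).

*The atoms.* The kernel of $L=T_0^*T_0$ consists of the constants. Let $0<\nu\le a$. As in (3.7), a solution of $Ly=\lambda_\nu y$ that is not proportional to $P_\nu^+$ grows like $x^{2a-\nu}$, or like $x^a\log x$ if $\nu=a$. Such a solution is not in $L^2(f)$. Hence the eigenvalues in $\Lambda$ are simple. Also, $a^2$ is not an eigenvalue, since $P_a^+\sim\ell(a)x^a$ is not in $L^2(f)$.

The functions $P_k$, $k<a$, and $P_*$ belong to the domain of $L$, for the same reason as $h$. They are therefore the eigenfunctions, and the atoms of $\Omega_g$ have masses $c_k^2$ and $c_*^2$. This proves (4.2) for the functions $g$ under consideration.

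*General $g$.* The case $\psi=1$ shows that the maps $g\mapsto\widehat g_\pm$ are bounded. Hence (4.2) extends to $L^2(f)$, first for bounded $\psi$ by density and then for all $\psi\ge0$ by monotone convergence. Taking $\psi=1$ and subtracting $c_0^2=\mathbb E^2[g]$ gives (4.1).

Finally, let $\|g\|_{\theta,m}<\infty$ with $\theta<a<m$; we may assume that $\theta>-1$. Then $g\in L^2(f)$ and (2.2) applies. By Theorem 3.1, $\mathbb E|P^\pm_{a+it}g|<\infty$. Truncating $g$ and using dominated convergence, we see that $\widehat g_\pm(t)=\mathbb E[P^\pm_{a+it}g]$ for almost every $t$. Now (4.3) follows from (3.3). ∎

Polarization of (4.1) gives the corresponding formula for $\operatorname{Cov}[g_1(X),g_2(X)]$. Truncating the integral gives lower bounds that improve (1.3) and increase to the variance.

**Example 4.1.** Let $X=T/\sqrt N$, where $T$ has Student's $t_N$ distribution and $N>0$. Then $a=N/2$ and $C_\pm=C=\Gamma(a+\frac12)/(\sqrt\pi\,\Gamma(a))$. Also, $|M(a+it)|^2=\pi C^2/(t\tanh\pi t)$. For $g$ as in (4.3), we get

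$$\operatorname{Var}g(X)=\sum_{1\le k<N/2}c_k^2+\frac{1}{2\pi^2C}\sum_\pm\int_0^\infty t\tanh(\pi t)\,\Bigl|\Gamma(-a-it)\,\mathbb E\bigl[(1+X^2)^{a+it}D_\pm^{a+it}g(X)\bigr]\Bigr|^2dt .$$

For $N\le2$, which includes the Cauchy law, the first sum is empty.

**Example 4.2.** For type D1, which includes the generalized Waring and Yule laws,

$$\rho(t)=\frac1{2\pi f(0)^2\,\Gamma(1+v_1)^2}\left|\frac{\Gamma(-a+it)\Gamma(a+u_1+it)\Gamma(a+u_2+it)}{\Gamma(2it)}\right|^2 .$$

This is a continuous dual Hahn weight [16]. If $u_1,u_2>0$, the law is not exceptional. Exceptional laws do exist: for $f(x)\propto[-1.9]_x[-1.1]_x/(x!\,[0.2]_x)$ we have $a=1.6$ and $\nu_*=1.3$.

## 5. An application to sharp variance bounds

Put

$$\mathcal E_m(g)=\mathbb E[Q^{[m]}(\partial^mg)^2],\qquad \pi_m(\lambda)=\prod_{j=0}^{m-1}(\lambda-\lambda_j),$$

so that $\pi_m(\lambda_\nu)=(\nu)_m(2a-\nu)_m$. Let $\mathcal H^m$ be the class of real $g$ with $\mathcal E_j(g)<\infty$ for $j=0,\dots,m$. In the continuous case, if $\mathbb E|X|^{2m-1}<\infty$, then $\mathcal E_m(g)<\infty$ alone implies $g\in\mathcal H^m$; see [3], Corollary 2.1.

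**Lemma 5.1.** *A function $g\in L^2(f)$ belongs to $\mathcal H^m$ if and only if $\int\lambda^m\,d\Omega_g<\infty$. In that case, $\mathcal E_m(g)=\int\pi_m\,d\Omega_g$.*

*Proof.* Let $T$ be closed and densely defined, and let $h$ have spectral measure $\Omega$ for $T^*T$. By the polar decomposition, $h\in\operatorname{dom}T$ if and only if $\int\lambda\,d\Omega<\infty$. In that case, $Th$ has spectral measure $\lambda\,d\Omega$ for $TT^*$.

Apply this to $T_0,\dots,T_{m-1}$ in turn. By Lemma 4.1 and induction, the spectral measure of $\partial^kg$ for $L_k+\lambda_k$ is $\pi_k\,d\Omega_g$. Moreover, $\partial^kg\in\operatorname{dom}T_k$ if and only if $\int\pi_{k+1}\,d\Omega_g<\infty$. ∎

Let $\Sigma=[a^2,\infty)$, with the point $\lambda_{\nu_*}$ added in the exceptional case.

**Theorem 5.1.** *Let $\alpha_0,\dots,\alpha_m$ and $\xi_k$, $1\le k<a$, be real numbers, and put $\psi=\sum_{j=0}^m\alpha_j\pi_j$. The inequality*

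$$\alpha_0\operatorname{Var}g(X)+\sum_{j=1}^m\alpha_j\mathcal E_j(g)+\sum_{1\le k<a}\xi_kc_k^2\ \ge\ 0 \tag{5.1}$$

*holds for all $g\in\mathcal H^m$ if and only if $\psi\ge0$ on $\Sigma$ and $\psi(\lambda_k)+\xi_k\ge0$ for $1\le k<a$.*

*Proof.* By (4.2) and Lemma 5.1, the left-hand side of (5.1) equals

$$\sum_{1\le k<a}\bigl(\psi(\lambda_k)+\xi_k\bigr)c_k^2+\int_\Sigma\psi\,d\Omega_g .$$

This proves sufficiency. Taking $g=P_k$ or $g=P_*$ proves necessity at the eigenvalues.

For $t>0$ we have $W(a+it)\ne0$, so $P^-_{a+it}\not\equiv0$. Thus, for a suitable test function, the density in (4.2) is positive near $t$. Every neighborhood of $a^2+t^2$ therefore has a non-zero spectral projection. If $\psi(a^2+t^2)<0$, take a small such neighborhood and a non-zero real $g$ in the range of its projection. By Lemma 5.1, $g\in\mathcal H^m$, and $g$ violates (5.1). ∎

For instance, let $n<a$ and $n+m<2a$. The conditions hold for $\psi(\lambda)=\prod_{i=1}^m(\lambda/\lambda_{n+i}-1)$, with $\xi_k=-\psi(\lambda_k)$ for $k\le n$ and $\xi_k=0$ otherwise. This polynomial underlies the unified bounds of [1], which therefore extend to heavy tails.

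The next result gives the best bound for the error in (1.3).

**Theorem 5.2.** *Let $0\le n<a$ and $m\ge1$ be integers. If $n+1<a$, assume that $m\le n+1$ and put $\eta=n+1$. If $n+1\ge a$, put $\eta=\nu_*$ in the exceptional case and $\eta=a$ otherwise. Then, for all $g\in\mathcal H^m$,*

$$(\eta)_m(2a-\eta)_m\Bigl(\operatorname{Var}g(X)-\sum_{k=1}^nc_k^2\Bigr)\le\mathcal E_m(g)-\sum_{k=m}^n(k)_m(2a-k)_m\,c_k^2 . \tag{5.2}$$

*The constant on the left cannot be increased. Equality holds if and only if $g$ is a linear combination of the $P_k$ with $k\le n+1$ and $k<a$, together with $P_*$ when $\eta=\nu_*$.*

*Proof.* The expression in parentheses is $\Omega_g[\lambda_\eta,\infty)$, and the right-hand side is $\int_{[\lambda_\eta,\infty)}\pi_m\,d\Omega_g$. We have $\lambda_j\le\lambda_\eta$ for all $j<m$; when $\eta=\nu_*$, this is Lemma 3.3. Hence $\pi_m$ is strictly increasing on $[\lambda_\eta,\infty)$. This proves (5.2), with equality exactly when $\Omega_g$ has no mass above $\lambda_\eta$. A larger constant would violate the condition of Theorem 5.1 at $\lambda_\eta$. ∎

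**Corollary 5.1.** *Let $X$ satisfy (1.1), and let $n\ge1$ and $0<\delta<1/(2n-1)$. Then (1.4) holds whenever $\mathbb E[q^n(g^{(n)})^2]<\infty$. Its denominator is best possible if $\delta\le1/(2n+1)$. If $\delta>1/(2n+1)$, the best denominator is the strictly larger number*

$$(4\delta)^{-n}\prod_{j=0}^{n-1}\bigl(1-(2j-1)\delta\bigr)^2 . \tag{5.3}$$

*Proof.* The statement is invariant under affine changes of variable, and the assumption on $\delta$ means that $n<a$. Take $m=n$ in (5.2) and multiply by $\delta^n$. By (2.2), the right-hand side becomes the numerator in (1.4).

If $n+1\le a$, the constant on the left is

$$\delta^n\pi_n(\lambda_{n+1})=(n+1)!\prod_{j=n}^{2n-1}(1-j\delta).$$

If $n<a<n+1$, it is $\delta^n\prod_{j<n}(a-j)^2$, which equals (5.3). This exceeds

$$\delta^n\pi_n(\lambda_{n+1})=\delta^n\prod_{j<n}\bigl[(a-j)^2-(n+1-a)^2\bigr]>0.\qquad∎$$

The same proof gives the discrete analog of (1.4) for $g\in\mathcal H^n$. For an exceptional law with $n<a<n+1$, the best denominator is $\delta^n(\nu_*)_n(2a-\nu_*)_n$. In this case it is not determined by $\delta$ alone.

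**Example 5.1.** Let $X$ have the $t_N$ distribution with $N>2$, so that $q(x)=(N+x^2)/(N-1)$. Then

$$0\le\operatorname{Var}g(X)-B_1(g)\le K_N\bigl(\mathbb E[q\,(g')^2]-B_1(g)\bigr),\qquad 
K_N=\begin{cases}\dfrac{N-1}{2(N-2)},&N\ge4,\\[8pt] \dfrac{4(N-1)}{N^2},&2<N\le4,\end{cases}$$

and $K_N$ is optimal.

**Example 5.2.** For the standard Cauchy law, $a=1/2$, and (5.2) gives

$$\prod_{j=0}^{m-1}\bigl(j-\tfrac12\bigr)^2\operatorname{Var}g(X)\le\mathbb E\bigl[(1+X^2)^m\bigl(g^{(m)}(X)\bigr)^2\bigr],\qquad g\in\mathcal H^m,$$

with the optimal constant for every $m\ge1$. The case $m=1$ is the weighted Poincaré inequality of [10].

## Appendix

*Proof of Lemma 4.1.* The operator $T_k$ is closed and densely defined, and both $\partial$ and $A_k$ preserve $\mathcal C$.

We first check that $T_k^*\phi=A_k\phi$ for $\phi\in\mathcal C$. By (2.1) and integration or summation by parts, only the boundary term $w_{k+1}g\phi$ at $0$, for C2 and C3, needs attention. Here $g\in\operatorname{dom}T_k$. This term has a limit at $0$. If the limit were non-zero, then $w_k|g|\ge c/Q$ near $0$ for some $c>0$. That is impossible, because $w_k|g|$ is integrable near $0$ and $1/Q$ is not.

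By von Neumann's theorem, $T_k^*T_k$ and $T_kT_k^*$ are self-adjoint. By (2.1), they agree on $\mathcal C$ with $L_k$ and $L_{k+1}+\lambda_{k+1}-\lambda_k$, respectively. It remains to prove essential self-adjointness. Since $L_k\ge0$ on $\mathcal C$, it suffices to show that a real $y\in L^2(w_k)$ orthogonal to $(L_k+1)\mathcal C$ must vanish.

Such a $y$ is a classical solution of $L_ky=-y$ on $J$. Put $\Phi=w_{k+1}\partial(y^2)$. Convexity of the square gives, in both cases,

$$-\partial^*\Phi=-w_kL_k(y^2)\ge-2w_k\,yL_ky=2w_ky^2 . \tag{A.1}$$

Thus $\Phi$ is non-decreasing.

Suppose that $\Phi(x_0)>0$. Then $\partial(y^2)\ge\Phi(x_0)/w_{k+1}$ to the right of $x_0$. Since $w_{k+1}$ is asymptotic to a power, integration over $[x/2,x]$ gives $y^2(x)\ge cx/w_{k+1}(x)$ for large $x$. Hence $w_ky^2\ge c'/x$, which contradicts $y\in L^2(w_k)$. Therefore $\Phi\le0$.

For the two-sided types, the same argument at $-\infty$ gives $\Phi\ge0$. For D1, $\Phi\ge0$ follows from $\Phi(-1)=0$.

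For C2 and C3, use the orthogonality with some $\phi\in\mathcal C$ equal to $1$ near $0$. Integration by parts gives $w_{k+1}y'\to0$ at $0$, and hence

$$w_{k+1}(x)y'(x)=\int_0^xw_ky .$$

If $\Phi(x_0)<0$, then $\Phi<0$ on $(0,x_0]$, so $y$ has no zero there. The last display then gives $yy'>0$ on this interval, a contradiction.

In every case $\Phi\equiv0$, and (A.1) yields $y=0$. ∎
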